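# A symplectic formula for the equivariant index of the Chern–Simons Hessian

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an integer homology 3-sphere with a Heegaard splitting of genus at least 3, Bai identified the equivariant spectral flow entering the SU(n) Casson invariants with the equivariant Maslov index of certain discs in an extended moduli space. This article proves the identity for every compact Lie group, every closed oriented 3-manifold, every Heegaard splitting and every disc. The perturbation need not be small or non-degenerate. In genus at least 2, discs account for all paths of connections up to homotopy. The identity is the one-parameter case of an equality of index classes in equivariant real K-theory, which we prove for families of any dimension. As an application, the symplectic formula for the SU(3) Casson invariant holds in every genus.

## 1. Introduction

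Casson's invariant of an integer homology 3-sphere counts the intersections of two SU(2) character varieties attached to a Heegaard splitting. Taubes [Tau90] recovered it as a count of perturbed flat connections, with signs given by the spectral flow of the Chern–Simons Hessian. For larger groups, signs are not enough. The SU(3) invariant of Boden–Herald [BH98] and the SU(n) invariants of Bai–Zhang [BZ20] weight a reducible connection by an equivariant spectral flow, which is a virtual representation of its stabilizer. Walker [Wal92] used symplectic correction terms for a similar purpose.

This raises the question of whether spectral flow is always a finite-dimensional Maslov index. When the connections on the splitting surface are irreducible, results of this kind appear in [Yos91, DS94, LL95, HKL04, Dun13]. The Atiyah–Floer isomorphisms of [DFL21, Wue26] also belong to that setting. The splitting formulas of [Nic95, DK99, Him05] allow reducibles, but their terms involve Cauchy data spaces or boundary value problems on the pieces.

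The closest result is Bai's [Bai21, Theorem 1.1 and §5.4]. There the group is SU(n), the manifold is an integer homology sphere, the genus is at least 3, and the perturbation is small and non-degenerate. The disc lies in the zero level of the moment map, starts at the trivial connection, and has constant stabilizer away from it. Constancy of the stabilizer is needed for the adiabatic limit in the proof. This article removes all of these hypotheses and extends the theorem from paths to families.

We now state the results. Let $G$ be a compact Lie group, possibly disconnected, with an invariant inner product on $\mathfrak g$. Let $Y$ be a closed connected oriented 3-manifold with a Heegaard surface $\Sigma$ of genus $h$. Let $\mathcal N\subset G^{2h}$ be the extended moduli space of Jeffrey and Huebschmann [Jef94, Hue95], restricted to small values of the moment map. The handlebodies define invariant Lagrangians $L_1,L_2\cong G^h$ [MW12].

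Fix any compactly supported, time-dependent, $G$-invariant Hamiltonian on $\mathcal N$, and let $\Phi$ be the diffeomorphism it generates. Let $\mathcal P$ be the space of paths from $L_1$ to $L_2$. A *chord* is an element of $\mathcal P$ which is a Hamiltonian trajectory. A *strip* is a path in $\mathcal P$ between two chords. The Hamiltonian flow turns strips into discs with boundary on $\Phi(L_1)\cup L_2$, and conversely.

Each $x\in\mathcal P$ determines a connection $B(x)$ on $Y$, and chords correspond to perturbed flat connections. Write $K_B$ for the extended Hessian of the perturbed Chern–Simons functional, acting on $\Omega^0\oplus\Omega^1$. In both the spectral flow and the Maslov index, we give weight one half to crossings at the end points.

**Theorem 1.1.** *For every closed subgroup $H\subset G$ and every strip $u=(x_t)$ in $\mathcal N^H$,*
$$Sf_H\big(K_{B(x_t)}\big)=\mu^H(u)\quad\text{in }\tfrac12RO(H).$$

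The stabilizer may jump arbitrarily along $u$, and $u$ may leave the zero level of the moment map. The next theorem shows that there are enough strips. Let $\tilde{\mathcal B}(Y)$ be the $G$-space of isomorphism classes of $G$-bundles on $Y$ with a connection and a frame at a base point.

**Theorem 1.2.** *If $h\ge1$, the map $B:\mathcal P^H\to\tilde{\mathcal B}(Y)^H$ is $(2h-2)$-connected for every closed $H\subset G$. In particular, if $h\ge2$, every path in $\tilde{\mathcal B}(Y)^H$ between two perturbed flat connections is homotopic, relative to its ends, to the path defined by a strip. That strip is unique up to homotopy.*

Theorem 1.1 is a special case of our main result. Now let $\Sigma\subset Y$ be any non-empty closed oriented surface, possibly disconnected or non-separating. Let $Y^\circ$ be $Y$ cut open along $\Sigma$, and put $\mathbf G=G^{\pi_0\Sigma}$. A point of $\mathcal P$ is then a framed flat connection $\rho$ on $Y^\circ$ together with a path in $\mathcal N$ joining its boundary values. The Maslov class $\operatorname{Mas}$ of a family in $\mathcal P$ is defined in Section 4 by a pair of finite-dimensional Lagrangians. Let $\Gamma$ be $-1$ on $\Omega^0$ and $+1$ on $\Omega^1$.

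**Theorem 1.3.** *Let $H\subset\mathbf G$ be closed, let $(S,S_0)$ be a compact $H$-pair, and let $S\to\mathcal P$ be a continuous equivariant map. Assume that*

*(a) $\dim H^2(Y^\circ;\mathfrak g_\rho)$ is locally constant on $S$;*

*(b) $S_0$ maps to chords, and the intersection of the two Lagrangians has locally constant dimension on $S_0$.*

*Then, for small $\epsilon>0$, the family $K+\epsilon\Gamma$ is invertible over $S_0$, and*
$$[K+\epsilon\Gamma]=\operatorname{Mas}\quad\text{in }KO^1_H(S,S_0).$$

The two assumptions are what make the right side well defined. Assumption (a) always holds for Heegaard splittings, and cannot be dropped for other surfaces (Remark 5.5). For a family of strips parametrized by $S'$, the group is $KO_H(S')$. The theorem thus improves an equality of ranks to an equality of virtual bundles.

The proof uses no adiabatic limit and no boundary value problem. We change $K$ by an explicit bounded operator and solve the inhomogeneous equation with a finite-dimensional space of sources near $\Sigma$. The relation between sources and solutions is exactly the pair of Lagrangians defining $\operatorname{Mas}$.

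Finally, let $G=\mathrm{SU}(3)$ with inner product $-\operatorname{tr}(\xi\xi')$, and let $H=\{\operatorname{diag}(z,z,z^{-2})\}$. Write $\mu_\top$ and $\mu_\perp$ for the coefficients in $\mu^H$ of the trivial and the non-trivial irreducible representation. Write $\mu$ for the ordinary Maslov index, and $\omega(u)=\iint\omega(\partial_tu,\partial_su)\,ds\,dt$ for the area of $u(s,t)=x_t(s)$. The following result removes the genus hypothesis from [Bai21, Theorem 1.2].

**Theorem 1.4.** *Let $Y$ be an integer homology sphere with any Heegaard splitting. Suppose the Hamiltonian is sufficiently small and $\Phi(L_1)$ meets $L_2$ cleanly along $G$-orbits. Choose a point $p$ in each non-trivial intersection orbit and a strip $u_p$ from the trivial representation $\theta$ to $p$. For reducible orbits, take both in $\mathcal N^H$, and extend $u_p$ slightly to $\hat u_p$, ending at a nearby point of $(L_1\cap L_2)^H$. Such choices exist, and for all of them*
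$$\lambda_{\mathrm{SU}(3)}(Y)=\sum_{[p]\ \mathrm{irr}}(-1)^{\mu(u_p)}-\sum_{[p]\ \mathrm{red}}(-1)^{\mu_\top(u_p)+\frac12}\Big(\mu_\perp(u_p)-\frac{\omega(\hat u_p)}{2\pi^2}\Big).$$

## 2. Recap of index classes

### 2.1. Spectral flow and Maslov index

Let $H$ be a compact Lie group and $(S,S_0)$ a compact $H$-pair. All bundles and families are equivariant.

A *cycle* is a real Hilbert bundle $W\to S$, possibly of finite rank, with a norm-continuous family of unitaries $U$ on $W\otimes\mathbb C$. We require that $U-1$ is compact, that $\bar U=U^{-1}$, and that $U+1$ is invertible over $S_0$. The group $KO^1_H(S,S_0)$ consists of cycles modulo isomorphism, homotopy, and addition of cycles for which $U+1$ is everywhere invertible. This is the Cayley transform of the self-adjoint Fredholm model; see [AS69, BKR19]. We use only the definition just given.

A *family of operators* means a family of real self-adjoint operators with compact resolvent. Locally it should differ from a constant family by a norm-continuous bounded one. If $K$ is invertible over $S_0$, then $[K]$ denotes the class of $C(K)=(K-i)(K+i)^{-1}$.

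Give $W\oplus W$ the symplectic form $\langle x,w'\rangle-\langle w,x'\rangle$. A Lagrangian $\Lambda\subset W\oplus W$ has a Cayley transform defined by
$$C(\Lambda)(w+ix)=w-ix,\qquad (x,w)\in\Lambda\otimes\mathbb C .$$

Suppose that $\ker(U+1)$ is not zero over $S_0$, but has locally constant dimension there. Let $m_\epsilon$ be the Möbius map with $m_\epsilon(C(t))=C(t+\epsilon)$, and put $[U]_+=[m_\epsilon(U)]$ for small $\epsilon>0$. This class is invariant under homotopies that keep the dimension of the kernel over $S_0$ fixed. We obtain classes $[K]_+=[K+\epsilon]$ and $[\Lambda]_+$.

Let $\lambda,\lambda'$ be Lagrangian subbundles of a symplectic vector bundle, with $\dim(\lambda\cap\lambda')$ locally constant on $S_0$. Identify the bundle symplectically with $W\oplus W$ so that $\lambda'=W\oplus0$, and put $[\lambda,\lambda']_+=[\lambda]_+$. Such an identification amounts to a compatible complex structure $J$, through $(x,w)\mapsto x+Jw$. The class therefore does not depend on it.

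Take $S=[0,1]$ with the trivial action and $S_0=\{0,1\}$. Counting the eigenspaces that pass counterclockwise through $-1$ defines $\operatorname{sf}:KO^1_H(S,S_0)\to RO(H)$. Let $\Delta$ denote the value at $1$ minus the value at $0$.

**Definition 2.1.** The *equivariant spectral flow* and *equivariant Maslov index* are
$$Sf_H(K)=\operatorname{sf}[K]_+-\tfrac12\Delta[\ker K],\qquad \mu^H(\lambda,\lambda')=\operatorname{sf}[\lambda,\lambda']_+-\tfrac12\Delta[\lambda\cap\lambda'].$$

Up to orientation and end point conventions, these are the notions used in [BZ20, Bai21]. For trivial $H$, the second is the Robbin–Salamon index [RS93].

### 2.2. Finite-dimensional reduction

The next lemma is a form of symplectic reduction in odd K-theory; compare [Cib09]. The operator $U_\tau$ in its proof is Livšic's characteristic function.

**Lemma 2.2.** *Let $K$ be a family of operators on $\mathcal L$, and let $j:W\to\mathcal L$ be a bundle map with $W$ of finite rank. Suppose $\mathcal Z=\ker K\cap\ker j^*$ has locally constant dimension on $S$. Then*
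$$\Lambda(K,j)=\{(j^*v,w):Kv=jw\}\subset W\oplus W$$
*is a continuous family of Lagrangians, and $\Lambda(K,j)\cap(W\oplus0)\cong\ker K/\mathcal Z$. If this intersection has locally constant dimension on $S_0$, then $[K]_+=[\Lambda(K,j)]_+$.*

*Proof.* The imaginary part of $\langle(K+ijj^*)v,v\rangle$ is $|j^*v|^2$. Hence $\mathcal Z\otimes\mathbb C$ is the kernel of the Fredholm family $K+ijj^*$, and $\mathcal Z$ is a vector bundle. Adding the orthogonal projection onto $\mathcal Z$ to $K$ changes neither $\Lambda(K,j)$ nor $[K]_+$. So we may assume $\mathcal Z=0$.

For $\tau\in[0,1]$ define $j_\tau:\mathcal L\oplus W\to\mathcal L$ by $j_\tau(v,w)=\tau v+(1-\tau)jw$. The map $j_\tau^*$ is injective on $\ker K$. Thus $K+ij_\tau j_\tau^*$ is injective of index zero, and so has a compact inverse.

With $x=j_\tau^*v$, the equation $Kv=j_\tau w$ is equivalent to $(K+ij_\tau j_\tau^*)v=j_\tau(w+ix)$. Every $y\in(\mathcal L\oplus W)\otimes\mathbb C$ therefore equals $w+ix$ for exactly one $(x,w)\in\Lambda(K,j_\tau)\otimes\mathbb C$. For that pair, $w-ix=U_\tau y$, where
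$$U_\tau=1-2i\,j_\tau^*(K+ij_\tau j_\tau^*)^{-1}j_\tau .$$

Since $\langle w,x\rangle=\langle Kv,v\rangle$ is real, $U_\tau$ is an isometry. Since $\Lambda(K,j_\tau)$ is real, $\bar U_\tau=U_\tau^{-1}$. So $\Lambda(K,j_\tau)$ is Lagrangian with Cayley transform $U_\tau$.

The family $U_\tau$ is norm-continuous, and $\ker(U_\tau+1)\cong\ker K\otimes\mathbb C$ for all $\tau$. It joins $1\oplus C(\Lambda(K,j))$ to $C(K)\oplus1$. ∎

## 3. Extended moduli spaces

In this section we realize the tangent spaces of $\mathcal N$ as spaces of 1-forms. Unlike harmonic forms, they vary continuously when the stabilizer jumps.

Let $\Sigma$ be a closed oriented Riemannian surface. Let $D\subset\Sigma$ consist of one closed disc in each component. We regard $\mathbf G$ and its Lie algebra $\mathbf g$ as locally constant functions on $D$. Fix a rotation-invariant angular 1-form $\beta$ on $D$ such that $\nu=d\beta$ is supported in the interior and has integral 1 on each disc. Fix a smooth function $\kappa$ supported in the interior of $D$ and equal to 1 on $\operatorname{supp}\nu$.

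Forms take values in the adjoint bundle. On 1-forms put $J=*$ and
$$\omega(a,a')=\int_\Sigma\langle a\wedge a'\rangle=\langle Ja,a'\rangle_{L^2}.$$

Fix a small $\delta>0$. A connection $A$ on a $G$-bundle trivialized over $D$ is *standard* if it is flat outside $D$ and equals $d+\xi\beta$ on $D$, with $\xi\in\mathbf g$ and $|\xi|<\delta$. The space $\mathcal N$ of isomorphism classes of standard connections is the extended moduli space, with the discs filled in. For connected $\Sigma$, holonomy identifies it with the open subset of $G^{2h}$ on which the product of commutators is close to 1. Its tangent spaces are
$$T_{[A]}\mathcal N=\frac{\{a: d_Aa=0\text{ outside }D,\ a|_D\in\mathbf g\beta\}}{\{d_A\eta:\eta|_D=0\}}.\tag{3.1}$$

The constant form $\omega$ descends to a closed form on $\mathcal N$. Lemma 3.2 includes its non-degeneracy. The group $\mathbf G$ acts by changing the trivialization, with moment map $\xi$ up to sign.

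For a 0-form $\eta$, let $\bar\eta\in\mathbf g$ be given by the integrals of $\eta\nu$ over the discs. Set
$$\mathcal V=\{\eta\in L^2_1\Omega^0(\Sigma):\bar\eta=0\}.$$

**Lemma 3.1.** *For small $\delta$ there are bounded operators $r_A:L^2\Omega^0\to L^2_1\Omega^1$, smooth in the standard connection $A$ and natural under isomorphisms and under $\mathbf G$, with the following properties.*

1. *$r_A=0$ if $A$ is flat, and $r_A(\kappa\mathbf g)=0$ for all $A$.*
2. *$\mathfrak d_A=d_A+r_A$ maps $\mathcal V$ isomorphically onto a closed isotropic subspace $I_A\subset L^2\Omega^1$.*
3. *The space $E_A=(I_A\oplus JI_A)^\perp$ equals $\{a: d_Aa\in\mathbf g\nu,\ d_AJa\in\mathbf g\nu\}$.*

*Proof.* For small $\delta$, the Poincaré inequality on $D$ gives $\|\eta\|_{L^2(D)}\le C\|d_A\eta\|$ on $\mathcal V$, with $C$ independent of $A$. In particular $d_A$ is injective on $\mathcal V$. By ellipticity, $(\eta,\eta')_A=\langle d_A\eta,d_A\eta'\rangle$ is an inner product defining the topology of $\mathcal V$.

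Define a skew-adjoint operator $c$ on $\mathcal V$ by
$$(c\eta,\eta')_A=\omega(d_A\eta,d_A\eta')=\int_D\langle[\xi,\eta],\eta'\rangle\nu .$$
Its norm is $O(|\xi|)$, so we may assume $\|c\|\le\frac12$. By elliptic regularity, $c$ extends to a bounded operator $L^2\to L^2_2$. Put
$$k=c\big(1+\sqrt{1+c^2}\big)^{-1}=\tfrac12c-\tfrac18c^3+\cdots .$$
Then $k$ is skew-adjoint, $\|k\|\le\frac12$, and $c-2k-ck^2=0$. It has the form $\frac12c+c\,g(c)\,c$ for a convergent power series $g$, so it is also bounded from $L^2$ to $L^2_2$. Define
$$r_A\eta=Jd_Ak(\eta-\kappa\bar\eta).$$

Property (1), naturality and smoothness follow from the formula. On $\mathcal V$ we have $\|\mathfrak d_A\eta\|\ge\frac12\|d_A\eta\|$ and
$$\omega(\mathfrak d_A\eta,\mathfrak d_A\eta')=\big((c-2k-ck^2)\eta,\eta'\big)_A=0 .$$
This proves (2).

Next, $\mathfrak d_A\eta+J\mathfrak d_A\eta'=d_A(\eta-k\eta')+Jd_A(k\eta+\eta')$. Since $\|k\|<1$, this gives $I_A\oplus JI_A=d_A\mathcal V+Jd_A\mathcal V$. The annihilator of $\mathcal V$ is $\mathbf g\nu$, so (3) follows by integration by parts. ∎

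By (3) and ellipticity, $E_A$ is a finite-dimensional $J$-invariant space of smooth forms. The orthogonal projections onto $I_A$ and $E_A$ depend smoothly on $A$. By (3) again, $E_A$ varies smoothly in every Sobolev norm. The symplectic complement of $I_A$ is $I_A^\omega=I_A\oplus E_A$, so $E_A\cong I_A^\omega/I_A$.

**Lemma 3.2.** *For small $\delta$ there is a smooth equivariant symplectic isomorphism $T_{[A]}\mathcal N\cong E_A$. When $A$ is flat, it sends a form to its class in $I_A^\omega/I_A$.*

*Proof.* Since $E_A\perp d_A\mathcal V$, orthogonal projection defines a map $\pi:T_{[A]}\mathcal N\to E_A$.

Suppose $A$ is flat. If $a$ represents a tangent vector and $a|_D=\zeta\beta$, then $d_Aa=\zeta\nu$. So $a\in I_A^\omega$, and $\pi$ preserves $\omega$. If moreover $a=d_A\eta$ with $\eta\in\mathcal V$, then $\zeta=0$. Thus $\eta$ is locally constant on $D$, hence zero there, and $\pi$ is injective.

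Given $a\in E_A$ with $d_Aa=\zeta\nu$, choose a smooth $\eta\in\mathcal V$ with $d\eta=a-\zeta\beta$ on $D$. Then $a-d_A\eta$ represents a preimage of $a$, so $\pi$ is surjective.

Let $\pi^\dagger$ be the symplectic adjoint of $\pi$. Near the compact set $\{\xi=0\}$, the operator $\pi^\dagger\pi$ is close to 1. The map $\pi(\pi^\dagger\pi)^{-1/2}$ is the required isomorphism. ∎

## 4. Lagrangians and the Maslov class

Let $\Sigma\subset Y$ be as in Theorem 1.3. Fix a collar $(-3,3)\times\Sigma$ with the product metric and orientation $ds\wedge\mathrm{vol}_\Sigma$. Put $N=[-2,2]\times\Sigma$, and let $Y^\circ$ be the closure of its complement.

### 4.1. Lagrangians

Let $\rho$ be a flat connection on $Y^\circ$ with a parallel trivialization over $\{\pm2\}\times D$. Its boundary values are points $\rho_\pm\in\mathcal N$, with tangent spaces $E_\pm$. The Zariski tangent space at $\rho$ is
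$$Z_\rho=\frac{\{b\in\Omega^1(Y^\circ):d_\rho b=0\}}{\{d_\rho\eta:\bar\eta(\pm2)=0\}}\cong H^1(Y^\circ,\{\pm2\}\times D;\mathfrak g_\rho).$$
One gets the same space with $b\in L^2_1$ and $\eta\in L^2_2$. Restriction gives a map $\iota:Z_\rho\to E_-\oplus E_+$. Let $\ell_\rho$ be its image.

**Lemma 4.1.** *The space $\ell_\rho$ is Lagrangian for $\omega\oplus(-\omega)$. In a family satisfying (a), it varies continuously and $\ker\iota$ is a vector bundle.*

*Proof.* Let $O\subset E_-\oplus E_+$ consist of the classes of exact forms. Then $O^\omega$ consists of the classes of closed forms, and $O\subset\ell_\rho\subset O^\omega$. The quotient $\ell_\rho/O$ is the image of $H^1(Y^\circ)$ in $H^1(\partial Y^\circ)=O^\omega/O$. This image is Lagrangian by Poincaré–Lefschetz duality.

By an Euler characteristic count, $\dim Z_\rho-\dim H^2(Y^\circ;\mathfrak g_\rho)$ is constant. Integration along paths identifies $Z_\rho$ with the 1-cocycles of a finitely presented fundamental groupoid. These form the kernel of a matrix depending continuously on $\rho$. Under (a), $Z_\rho$ is therefore a vector bundle, and $\iota$ is a bundle map of constant rank. ∎

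For a Heegaard splitting, $\rho$ ranges over $L_1\times L_2$, the map $\iota$ is injective, and $\ell_\rho=TL_1\oplus TL_2$.

### 4.2. Hamiltonians and the Maslov class

Let $f_s$ be a smooth family of functions on connections over $\Sigma$, vanishing for $|s|\ge1$. We take it to be a finite sum of cylinder functions, that is, conjugation-invariant functions of holonomies, averaged over parallel loops in $\Sigma\setminus D$. It descends to an invariant Hamiltonian on $\mathcal N$. For connected $\Sigma$, every compactly supported invariant Hamiltonian arises in this way after reparametrizing time, because it extends by zero to $G^{2h}$ [Bai21, Lemma 5.1].

Define $X_s(A)$ by $df_s(a)=\omega(a,X_s(A))$, and let $X_s'$ be its derivative at $A$. We use the following standard facts [DS94, KM11]. The form $X_s(A)$ is smooth and vanishes on $D$. The operator $X_s'$ is bounded on $L^2$ and depends smoothly on $(s,A)$, and $JX'_s$ is self-adjoint. Gauge invariance gives
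$$d_AX_s(A)=0,\qquad X_s'd_A\eta=[X_s(A),\eta].\tag{4.1}$$
In particular, $X_s(A)$ represents the Hamiltonian vector field in (3.1).

Let $\mathcal P$ be the space of pairs $x=(\rho,\gamma)$, with the $C^\infty$ topology. Here $\gamma:[-2,2]\to\mathcal N$ is smooth, equals $\rho_-$ for $s\le-1$, and equals $\rho_+$ for $s\ge1$. The pair is a *chord* if $\gamma$ is a Hamiltonian trajectory.

**Definition 4.2.** Let $S\to\mathcal P$ be a family which satisfies (a) and sends $S_0$ to chords. Choose a continuous equivariant family of symplectic connections on the bundles $\gamma^*T\mathcal N$ whose parallel transport over $S_0$ is the linearized Hamiltonian flow. Let $\Psi:E_-\to E_+$ be the transport. The two Lagrangians in (b) are $\ell_\rho$ and the graph $\operatorname{Gr}\Psi$. When (b) holds, put
$$\operatorname{Mas}=[\ell_\rho,\operatorname{Gr}\Psi]_+ .$$
For a strip $u$ in $\mathcal N^H$ and a Heegaard splitting, put $\mu^H(u)=\mu^H(\Psi TL_1,TL_2)$.

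The allowed connections form a convex set, so neither quantity depends on the choice. We construct one in Section 5.2.

## 5. Comparison of the gauge and symplectic indices

### 5.1. Connections associated with paths

A *lift* of $(\rho,\gamma)$ is a connection $B$ on a bundle over $Y$, trivialized over $[-2,2]\times D$, such that:

- $B$ is flat outside $[-1,1]\times\Sigma$ and restricts to $\rho$ on $Y^\circ$;
- $B=d+\xi(s)\beta$ on $[-2,2]\times D$;
- its restriction $A_s$ to $\{s\}\times\Sigma$ is standard and represents $\gamma(s)$.

We use temporal gauge on $N$, and a dot denotes $\partial_s$. The perturbed functional is $\mathrm{CS}(B)+\int f_s(A_s)\,ds$, where $d\,\mathrm{CS}(b)=\int_Y\langle b\wedge F_B\rangle$. A connection is critical exactly when it is flat on $Y^\circ$ and satisfies $F_{A_s}=0$ and $\dot A_s=X_s(A_s)$ on $N$. The next lemma extends the correspondence in [Bai21, Proposition 5.3].

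**Lemma 5.1.** *There is a continuous $\mathbf G$-equivariant family of lifts $B(x)$, $x\in\mathcal P$, such that $B(x)$ is critical exactly when $x$ is a chord. Every critical connection on every $G$-bundle arises in this way.*

*Proof.* The universal bundle over $\mathcal N\times\Sigma$ has a tautological connection along $\Sigma$. Extend it to an invariant connection $\mathbb A$ which equals $d+\xi\beta$ on $\mathcal N\times D$. For $v\in T\mathcal N$, the 1-form $F_{\mathbb A}(v,\cdot)$ on $\Sigma$ represents $v$.

Let $v_s$ be the Hamiltonian vector field. Then $F_{\mathbb A}(v_s,\cdot)-X_s(A)=d_A\varphi_s$ for a unique $\varphi_s$ vanishing on $D$. Glue $\gamma^*\mathbb A+\varphi_s(\gamma(s))\,ds$ to $\rho$. In temporal gauge, the resulting lift satisfies
$$\dot A_s-X_s(A_s)=F_{\mathbb A}(\dot\gamma-v_s,\cdot).\tag{5.1}$$
The Hamiltonian flow preserves $\xi$, so the slices of a chord are flat. This proves the first assertion.

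A critical connection is flat on $[-2,2]\times D$, and a parallel trivialization there makes it a lift of a chord. Two lifts of the same point differ, up to isomorphism, by $\varphi\,ds$ with $\varphi|_D=0$. If both are critical, then $d_{A_s}\varphi=0$, so $\varphi=0$. ∎

Sections 5.2 and 5.3 apply to any continuous equivariant family of lifts that is critical over $S_0$. This includes the families used in [Bai21].

On $N$ write 1-forms as $b=a+\phi\,ds$. The Hessian $Q$ of the perturbed functional is given by the symmetric form
$$\langle b',Qb\rangle=\int_{Y^\circ}\langle b'\wedge d_Bb\rangle+\int_{-2}^2\Big(-\omega\big(a',\dot a-X_s'a-d_{A_s}\phi\big)+\omega(a,d_{A_s}\phi')\Big)ds .\tag{5.2}$$
The extended Hessian, with domain $L^2_1$, is
$$K=\begin{pmatrix}0&d_B^*\\ d_B&Q\end{pmatrix}.$$

By (4.1), $Qd_B$ is an operator of order zero, and it vanishes when $B$ is critical. In that case $\ker K=\mathcal H^0\oplus\mathcal H^1$, where $\mathcal H^0=\ker d_B$ and $\mathcal H^1=\ker Q\cap\ker d_B^*$.

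### 5.2. A bounded modification of the Hessian

We modify $d_B$ and $Q$ so that their composition vanishes for every lift. All operators below are given by natural formulas, so they are equivariant and norm-continuous in $B$. Abbreviate $\mathfrak d_{A_s}$, $I_{A_s}$, $E_{A_s}$ to $\mathfrak d_s$, $I_s$, $E_s$.

**Lemma 5.2.** *There is a smooth path of bounded operators $T_s$ on $L^2\Omega^1(\Sigma)$, with $JT_s$ self-adjoint, such that $\nabla=\partial_s-X'_s-T_s$ satisfies*
$$\nabla(\mathfrak d_s\eta)=\mathfrak d_s\dot\eta\quad\text{for all paths }\eta\text{ in }\mathcal V.\tag{5.3}$$
*It vanishes for $|s|\ge1$, and it vanishes identically if $B$ is critical.*

*Proof.* Put $R=\dot{\mathfrak d}_s-X_s'\mathfrak d_s$ on $\mathcal V$. Differentiating $\omega(\mathfrak d_s\eta,\mathfrak d_s\eta')=0$ and using that $JX_s'$ is self-adjoint, we see that $\omega(\mathfrak d_s\eta,R\eta')$ is symmetric.

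Let $p$ be the orthogonal projection onto $I_s$, and put $M=JR\,\mathfrak d_s^{-1}p$. The symmetry says that $pM$ is self-adjoint. Define
$$T_s=-J(M+M^*-pM).$$
Then $JT_s$ is self-adjoint and $T_sp=-JM$. Thus $T_s\mathfrak d_s=R$, which is (5.3).

For $|s|\ge1$ we have $R=0$. If $B$ is critical, then $\mathfrak d_s=d_{A_s}$, and (4.1) gives $R\eta=[\dot A_s-X_s(A_s),\eta]=0$. ∎

The connection $\nabla$ preserves $\omega$ and $I_s$, hence also $I_s^\omega$. It induces a symplectic connection on $I_s^\omega/I_s\cong T_{\gamma(s)}\mathcal N$.

Along a chord, its parallel transport is the linearized Hamiltonian flow. Indeed, by (5.1), a variation of $\gamma$ through trajectories lifts to a variation of solutions of $\dot A=X_s(A)$. The derivative $a$ of that variation satisfies $\dot a=X_s'a$. We use this connection in Definition 4.2.

Define $\mathfrak d_B=d_B+r$ on $\Omega^0(Y)$, where $r$ acts by $r_{A_s}$ on the slices of $N$ and by zero on $Y^\circ$. The operator $r$ is bounded on $L^2$ and on $L^2_1$. Put
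$$C^0=\{\eta\in L^2_2\Omega^0(Y):\bar\eta=0\text{ on }[-2,2]\},\qquad C^1=\{b\in L^2_1\Omega^1(Y):\bar\phi=0\text{ on }[-2,2]\}.$$
Then $\mathfrak d_BC^0\subset C^1$. Define
$$q(b',b)=\int_{Y^\circ}\langle b'\wedge d_Bb\rangle+\int_{-2}^2\Big(-\omega\big(a',\nabla a-\mathfrak d_s\phi\big)+\omega(a,\mathfrak d_s\phi')\Big)ds .\tag{5.4}$$
This differs from (5.2) by an $L^2$-bounded symmetric form that vanishes when $B$ is critical. Flatness on $Y^\circ$, equation (5.3) and isotropy of $I_s$ give
$$q(C^1,\mathfrak d_BC^0)=0.\tag{5.5}$$

Next we construct a projection onto $C^1$. Extend the trivialization to $(-3,3)\times D$ by parallel transport. Fix an extension operator from functions on $[-2,2]$ to compactly supported functions on $(-3,3)$, bounded on $L^2_k$ for $k\le2$. For a $\mathbf g$-valued function $g$, let $\mathcal Eg\in\Omega^0(Y)$ be $\kappa$ times its extension. Then $\overline{\mathcal Eg}=g$ and $r\mathcal E=0$. Define
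$$\Pi\eta=\mathcal E\Big(\tfrac14\int_{-2}^2\bar\eta\,ds\Big),\qquad \sigma b=\mathcal E\big(\text{the primitive of }\bar\phi\text{ with mean zero}\big),$$
$$\hat d=\mathfrak d_B(1-\Pi),\qquad \Theta=1-d_B\sigma .$$

The operator $\Pi$ is a projection with image $\mathcal E\mathbf g$. Since $\sigma$ gains one derivative, $\Theta$ is bounded on $L^2$ and on $L^2_1$. It projects $L^2_1\Omega^1$ onto $C^1$. From the definitions,
$$1-\Theta=\hat d\sigma,\qquad \Theta\hat d\eta=\mathfrak d_B(\eta-\mathcal E\bar\eta).\tag{5.6}$$
Hence $\Theta$ induces an isomorphism
$$L^2_1\Omega^1/\hat d(L^2_2\Omega^0)\cong C^1/\mathfrak d_BC^0.\tag{5.7}$$

Define $\hat Q$ by $\langle b',\hat Qb\rangle=q(\Theta b',\Theta b)$, and put
$$\hat K=\begin{pmatrix}0&\hat d^*\\ \hat d&\hat Q\end{pmatrix}.$$

**Lemma 5.3.**

1. *The difference $\hat K-K$ is bounded and self-adjoint on $L^2$. If $B$ is critical, then $\hat Q=Q$ and $\hat d=d_B(1-\Pi)$.*
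2. *The space $\mathcal I=\hat d(L^2_1\Omega^0)$ is closed and varies continuously. The operator $\hat K$ is the direct sum of $\hat Q|_{\mathcal I^\perp}$ and an operator $\hat K_0$ on $L^2\Omega^0\oplus\mathcal I$. The latter anticommutes with $\Gamma$ and has kernel $\mathcal E\mathbf g$.*

*Proof.* The operator $\hat d-d_B=r-d_B\Pi$ is bounded on $L^2$ and on $L^2_1$. Also
$$\langle\Theta b',Q\Theta b\rangle-\langle b',Qb\rangle=-\langle\Theta b',Qd_B\sigma b\rangle-\langle Qd_B\sigma b',b\rangle .$$
The right side is $L^2$-bounded and vanishes if $B$ is critical. Together with the comparison of (5.4) and (5.2), this proves (1).

Suppose $\Pi\eta=0$ and $\mathfrak d_B\eta=0$. Then $\dot\eta=0$ on $N$, so $\bar\eta$ is constant with mean zero. Thus $\eta(s)\in\mathcal V$, and Lemma 3.1 gives $\eta=0$ on $N$. Since $\eta$ is parallel on $Y^\circ$, it vanishes everywhere. Therefore $\ker\hat d=\mathcal E\mathbf g$. The elliptic estimate shows that $\mathcal I$ is closed, and it varies continuously because the kernel has constant dimension.

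Let $b\in L^2_1$, and let $\hat d\eta$ be its orthogonal projection to $\mathcal I$. The equation $\hat d^*\hat d\eta=\hat d^*b$ gives $d_B^*d_B\eta\in L^2$, so $\eta\in L^2_2$. Consequently
$$L^2_1\Omega^1=\hat d(L^2_2\Omega^0)\oplus(L^2_1\cap\mathcal I^\perp).\tag{5.8}$$
Finally, (5.5) and (5.6) give $\hat Q\hat d=0$. Part (2) follows. ∎

### 5.3. An exact reduction to finite dimensions

Choose $\chi\in C_c^\infty(1,2)$ with integral 1. For $w\in E_+$, regard $\chi(s)w$ as a 1-form on $Y$, and put
$$jw=(0,\Theta^*(\chi w)).$$

**Proposition 5.4.** *The space of pairs $(v,w)$ with $\hat Kv=jw$ is naturally isomorphic to $\mathbf g\oplus Z_\rho$. If $(v,w)$ has component $z\in Z_\rho$ and $\iota z=(e_-,e_+)$, then*
$$j^*v=\tfrac12(e_++\Psi e_-),\qquad w=J(e_+-\Psi e_-).\tag{5.9}$$

*Proof.* By (5.6) and $E_s\perp I_s$, the form $\Theta^*(\chi w)$ lies in $\mathcal I^\perp$. By Lemma 5.3, a solution $v$ therefore consists of an arbitrary element of $\mathcal E\mathbf g$ and a form $b_0\in L^2_1\cap\mathcal I^\perp$ with $\hat Qb_0=\Theta^*(\chi w)$.

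Put $b=\Theta b_0$. By (5.7) and (5.8), such forms $b_0$ correspond bijectively to the classes $[b]\in C^1/\mathfrak d_BC^0$ with
$$q(b',b)=\langle b',\chi w\rangle\quad\text{for all }b'\in C^1.$$
Test separately with forms supported in $Y^\circ$, with forms $a'$ on $N$, and with forms $\phi'ds$ on $N$. By (5.4), the condition is equivalent to
$$d_Bb=0\ \text{ on }Y^\circ,\qquad \nabla a-\mathfrak d_s\phi=-\chi Jw,\qquad a(s)\in I_s^\omega.\tag{5.10}$$

Let $z\in Z_\rho$ be the class of $b|_{Y^\circ}$, and let $e(s)\in E_s$ be the class of $a(s)$. Then $e(\pm2)=e_\pm$. Since $\mathfrak d_s\phi\in I_s$, the induced connection satisfies $\nabla e=-\chi Jw$. It is trivial for $s\ge1$, so
$$e(s)=\Psi e_--\Big(\int_1^s\chi\Big)Jw\qquad(1\le s\le2).$$
Setting $s=2$ gives the formula for $w$. The formula for $j^*v$ follows from $j^*v=\int\chi(s)e(s)\,ds$. It remains to show that $([b],w)\mapsto z$ is bijective.

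*Surjectivity.* Represent $z$ by a smooth closed form on $Y^\circ$. Subtracting $d_B\eta$ with boundary values in $\mathcal V$, we arrange that near $\partial Y^\circ$ it is the pull-back of the forms $e_\pm\in E_\pm$. Define $w$ by (5.9). Let $e(s)\in E_s$ solve the induced equation with $e(-2)=e_-$, so that $e(2)=e_+$.

As a form on $\Sigma$, the expression $\nabla e+\chi Jw$ lies in $I_s$. It thus equals $\mathfrak d_s\phi$ for a smooth path $\phi$ in $\mathcal V$, which vanishes for $|s|\ge1$. The form $e+\phi\,ds$ on $N$ and the chosen form on $Y^\circ$ fit together to give a solution of (5.10) in $C^1$.

*Injectivity.* If $z=0$, then $w=0$ and $e\equiv0$. Hence $a=\mathfrak d_s\eta$ with $\eta\in L^2_1([-2,2];\mathcal V)$. Equations (5.3) and (5.10) give $\phi=\dot\eta$.

On $Y^\circ$ we have $b=d_B\eta^\circ$, where $\eta^\circ$ has boundary values in $\mathcal V$. These agree with $\eta(\pm2)$, because $d_A$ is injective on $\mathcal V$. So the two pieces define $\eta\in L^2_1\Omega^0(Y)$ with $b=\mathfrak d_B\eta$. As $d_B\eta=b-r\eta\in L^2_1$, we have $\eta\in C^0$, and $[b]=0$. ∎

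*Proof of Theorem 1.3.* Formula (5.9) defines a symplectic isomorphism
$$(E_-\oplus E_+,\ \omega\oplus(-\omega))\longrightarrow E_+\oplus E_+,$$
where the target has the form of Section 2.1. It sends $\operatorname{Gr}\Psi$ to $E_+\oplus0$. By Proposition 5.4, it sends $\ell_\rho$ to $\Lambda(\hat K,j)$, and
$$\ker\hat K\cap\ker j^*\cong\mathbf g\oplus\ker\iota .$$
This space has locally constant dimension by Lemma 4.1. By (b) and Lemma 2.2, $\ker\hat K$ has locally constant dimension on $S_0$, and
$$[\hat K]_+=\operatorname{Mas}.$$

Choose $\epsilon>0$ smaller than the absolute values of all non-zero eigenvalues of $\hat K$ over $S_0$ and of $\hat K_0$ over $S$. The families $\hat K+\epsilon$ and $\hat K+\epsilon\Gamma$ agree on $\mathcal I^\perp$. On the other summand both are invertible over all of $S$, the second because $(\hat K_0+\epsilon\Gamma)^2=\hat K_0^2+\epsilon^2$. Thus $[\hat K]_+=[\hat K+\epsilon\Gamma]$.

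Now put $K^\tau=(1-\tau)K+\tau\hat K$. Over $S_0$, Lemma 5.3 gives
$$K^\tau=\begin{pmatrix}0&d_\tau^*\\ d_\tau&Q\end{pmatrix},\qquad d_\tau=d_B(1-\tau\Pi),\qquad Qd_B=0.$$
This operator preserves $L^2\Omega^0\oplus\operatorname{im}d_B$ and its orthogonal complement $\ker d_B^*$. On the first space it anticommutes with $\Gamma$, so $K^\tau+\epsilon\Gamma$ is invertible there. On the second, $K^\tau+\epsilon\Gamma=Q+\epsilon=\hat K+\epsilon$, which is invertible too. Hence
$$[K+\epsilon\Gamma]=[\hat K+\epsilon\Gamma]=\operatorname{Mas}.\qquad∎$$

*Proof of Theorem 1.1.* For a Heegaard splitting, restrict $j$ to $W=TL_2\subset E_+$. Then (5.9) gives $\Psi e_-=e_++Jw$, and the adjoint of $j|_W$ sends $v$ to $e_+$. So the map $(x,w)\mapsto x+Jw$ identifies $\Lambda(\hat K,j|_W)$ with $\Psi TL_1$. The space $\mathcal Z$ of Lemma 2.2 is now $\mathfrak g$. That lemma and the preceding proof give, for any family as in Theorem 1.3,
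$$[K+\epsilon\Gamma]=[\Psi TL_1,TL_2]_+ .\tag{5.11}$$
A strip is such a family, since (b) is automatic when $S_0$ consists of two chords.

At a chord, $\ker\hat K\cong\mathfrak g\oplus\mathcal H^1\oplus(\operatorname{im}d_B/\mathcal I)$. The last summand is $L^2_1\Omega^0/(\ker\Pi\oplus\mathcal H^0)$, whose class is $[\mathfrak g]-[\mathcal H^0]$. Therefore
$$[\Psi TL_1\cap TL_2]=[\mathcal H^1]-[\mathcal H^0]+[\mathfrak g].\tag{5.12}$$
On the other hand, Definition 2.1 gives
$$\operatorname{sf}[K+\epsilon\Gamma]=Sf_H(K)+\tfrac12\Delta\big([\mathcal H^1]-[\mathcal H^0]\big).$$
Combining this with (5.11) and (5.12) yields $Sf_H(K)=\mu^H(u)$. ∎

**Remark 5.5.** Assumption (a) cannot be omitted. If $\Sigma$ bounds a ball, then $\mathcal N$ is a point and all Maslov indices vanish. Yet the spectral flow along a path of flat connections can be non-zero. For abelian SU(2) connections on zero surgery on the trefoil, it records the jump of the Levine–Tristram signature.

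**Remark 5.6.** With kernels shifted upwards, as in [Bai21], Theorem 1.1 reads
$$\operatorname{sf}[K]_+-\Delta[\ker d_B]=\operatorname{sf}[\Psi TL_1,TL_2]_+ .$$
So the stabilizer term depends only on the end point convention. Bai also divides the tangent spaces by the orbit directions. These form a bundle only where the stabilizer has constant dimension, which is why we keep the full tangent spaces.

### 5.4. From paths of connections to strips

The argument here is the Yang–Mills Morse theory of Atiyah–Bott [AB83]. It has been used for connectivity estimates in [DU95, Ram08]. We need the following known facts.

- The space of framed connections on a compact connected manifold $M$, modulo isomorphism, is weakly equivalent to $\operatorname{Map}_*(M,BG)$ [AB83, §2].
- On the Hilbert manifold of framed $L^2_1$ connections on a closed surface modulo gauge, the Yang–Mills functional satisfies the Palais–Smale condition and has Fredholm Hessians. Its small sublevel sets contain no non-flat critical point and deformation retract onto the flat connections [Råd92].
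- Such a functional can be made Morse between two regular levels by a $C^2$-small perturbation, supported near the critical set, which keeps the Palais–Smale condition [MP75].

*Proof of Theorem 1.2.* For small $\delta$, the gradient flow of the real analytic function $|\xi|^2$ retracts $\mathcal N$ equivariantly onto the flat connections, by the Łojasiewicz inequality. A framed connection is fixed by $H$ exactly when its holonomy lies in the centralizer of $H$. Replacing $G$ by this centralizer, we may assume that $H$ is trivial.

Let $Y_1,Y_2$ be the handlebodies. The space $\mathcal P$ is a homotopy pull-back of $L_1\to\mathcal N\leftarrow L_2$. The space $\tilde{\mathcal B}(Y)$ is a homotopy pull-back of
$$\operatorname{Map}_*(Y_1,BG)\to\operatorname{Map}_*(\Sigma,BG)\leftarrow\operatorname{Map}_*(Y_2,BG).$$
By its construction in Lemma 5.1, $B$ is the map of pull-backs induced by the universal bundles. The maps $L_i=G^h\to\operatorname{Map}_*(Y_i,BG)$ are weak equivalences. It therefore suffices to prove the following: in each component of $\tilde{\mathcal B}(\Sigma)$ containing a flat connection, the inclusion of the flat connections is $(2h-1)$-connected.

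Let $A$ be a non-flat Yang–Mills connection in such a component. The section $\zeta=*F_A$ is parallel. Let $V$ be the sum of the positive eigenspaces of $i\operatorname{ad}\zeta$ in the complexified adjoint bundle.

If $V=0$, then $\zeta$ is central, and $\int\langle\zeta,F_{A'}\rangle$ does not depend on $A'$. It vanishes for flat $A'$, which contradicts $F_A\ne0$. So $V$ is a holomorphic bundle of positive rank and positive degree. By Riemann–Roch, the holomorphic $V$-valued 1-forms have complex dimension at least
$$\deg V+(h-1)\operatorname{rk}V\ge h.$$

For such a form $\alpha=v\,dz\neq0$, the real form $a=\alpha+\bar\alpha$ is closed. The Hessian of $\frac12\|F\|^2$ on $a$ is thus
$$\int_\Sigma\langle\zeta,[a\wedge a]\rangle=-4\int_\Sigma\langle i[\zeta,v],\bar v\rangle\,dx\,dy<0,$$
where the inner product is extended bilinearly. Every non-flat critical point therefore has index at least $2h$.

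This bound persists under $C^2$-small perturbations. By the facts above, every regular sublevel set of the component is obtained, up to homotopy, from the flat connections by attaching cells of dimension at least $2h$. The required connectivity follows. ∎

### 5.5. Back to Casson invariants

The next lemma extends Bai's area computation to strips that leave the zero level.

**Lemma 5.7.** *Let $u$ be a smooth path in $\mathcal P$. Let $F$ be the curvature of a connection on $[0,1]\times Y$ whose slices are the lifts of $u$. Then $\int\langle F\wedge F\rangle=-2\omega(u)$.*

*Proof.* On the given bundle, the integral depends only on the boundary values. So we may take the $dt$-component of the connection to vanish over $[-2,2]\times D$. On $[0,1]\times Y^\circ$ the curvature is divisible by $dt$ and contributes nothing. On $[0,1]\times N$,
$$F=F_A+dt\wedge a_t+ds\wedge a_s+\psi\,dt\wedge ds,$$
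where $a_t$ and $a_s$ represent $\partial_tu$ and $\partial_su$. The form $F_A$ is supported in $D$, where $\psi=0$. Hence $\langle F\wedge F\rangle=-2\,dt\wedge ds\wedge\langle a_t\wedge a_s\rangle$. ∎

*Proof of Theorem 1.4.* If $h\le1$, then $Y=S^3$, only $\theta$ occurs, and both sides vanish. Let $h\ge2$. Bundles over $Y$ with group $\mathrm{SU}(3)$ or $\mathrm S(\mathrm U(2)\times\mathrm U(1))$ are trivial. By Theorem 1.2, the spaces $\mathcal P$ and $\mathcal P^H$ are connected, so the strips exist.

By (5.12), the intersection hypothesis says that $\mathcal H^1=0$ at every critical point. For a small non-degenerate holonomy perturbation, the invariant is [BH98, Theorem 1]
$$\sum_{\rm irr}(-1)^{SF(\theta,B)}-\frac12\sum_{\rm red}(-1)^{SF(\theta,B)}\big(SF_\perp(\theta,B)-4\,cs(\hat B)+2\big).$$
As in [Bai21], its independence of the perturbation within the present class is supplied by [BZ20].

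In this formula, $\hat B$ is a flat connection near $B$, and $cs(\hat B)=\frac1{8\pi^2}\int\operatorname{tr}(F\wedge F)$ along a path from $\theta$. We take $SF=\dim_{\mathbb R}\operatorname{sf}[K]_+$, and $SF_\perp$ is its part with coefficients in $\mathbb C^2\subset\mathfrak{su}(3)$. The sign before the second sum depends on the treatment of $\mathcal H^0$ and varies in the literature. With this convention, the displayed sign is the one for which the total is constant through the bifurcation $t|z|^2+|z|^4$.

The kernel of $K_\theta$ remains $\mathfrak{su}(3)$ as the small perturbation is switched on. Theorem 1.1 therefore gives $SF=\mu(u_p)-4$ at an irreducible point. At a reducible point it gives
$$SF=\mu_\top(u_p)+2\mu_\perp(u_p)+\tfrac12-4,\qquad SF_\perp=2\mu_\perp(u_p)-2.$$
Since $SF_\perp$ is even, $\mu_\perp(u_p)$ is an integer. By Lemma 5.7, $cs(\hat B)=\omega(\hat u_p)/4\pi^2$. Substitution proves the theorem. ∎
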